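\documentclass{amsart}

\usepackage{mathrsfs,amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Orthogonality relations at all values of the parameter]{Orthogonality relations for super-Jack polynomials and the Lassalle--Nekrasov correspondence at all values of the parameter}
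\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Halln\"as proved that the super-Jack polynomials are orthogonal for the bilinear form $(p,q)\mapsto(L_pq)(0)$ given by the deformed rational Calogero--Moser--Sutherland integrals, provided that the parameter $\theta\neq0$ is not a negative rational number. We remove this restriction. Near an arbitrary $\theta_0\neq0$ we obtain a regular orthogonal basis, adapted to the generalised eigenspaces of the trigonometric integrals, whose norms are powers of $\theta-\theta_0$, and we give an explicit generating function for the exponents. In particular, we determine the radical and the rank of the form in every degree and for every $\theta$. We also show that the Lassalle--Nekrasov correspondence is an isometry for all $\theta\neq0$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The super-Jack polynomials $SP_\lambda(x_1,\ldots,x_n,y_1,\ldots,y_m)$ of Kerov, Okounkov and Olshanski \cite{KOO98} depend rationally on a parameter $\theta$ and are labelled by the partitions in the fat hook $H_{n,m}=\{\lambda\mid\lambda_{n+1}\leq m\}$. For generic $\theta$ they form a basis in an algebra $\Lambda_{n,m}$ of quasi-invariant polynomials. By results of Sergeev and Veselov \cite{SV04,SV05}, they diagonalise the quantum integrals $\mathcal{L}^{(r)}$ of the deformed trigonometric Calogero--Moser--Sutherland system, whose $m=1$ case is due to Chalykh, Feigin and Veselov \cite{CFV98}.

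Atai, Halln\"as and Langmann \cite{AHL19} found orthogonality relations for these polynomials on a product of tori. Later, Halln\"as \cite{Hal24} considered the form $(p,q)=(L_pq)(0)$, where $L_p$ is the quantum integral of the deformed rational system with symbol $p$. His main result is
\begin{equation}
\label{Hal}
(SP_\lambda,SP_\mu)=\delta_{\lambda\mu}\prod_{s=(i,j)\in\lambda}\big(\theta(n-i+1)-(m-j+1)\big)\frac{a(s)+1+\theta l(s)}{a(s)+\theta l(s)+\theta},
\end{equation}
valid when $\theta$ is neither zero nor a negative rational number. Under the further assumption $\Re\theta<0$, he showed that the Lassalle--Nekrasov correspondence of \cite{FHV21} maps this form isometrically to one given by a Gaussian integral.

The negative rational numbers include many of the most studied parameter values. For $\theta=-1$, and for $m=1$ with $\theta$ a negative integer, one meets the quasi-invariants of Feigin and Veselov \cite{FV03}; see \cite{EG02} for nondegeneracy of the form in the Coxeter case and \cite{FHV13} for an integral representation. For $m=0$ one meets the singular values of Dunkl, de Jeu and Opdam \cite{DJO94}. At such values \eqref{Hal} cannot be specialised. The $SP_\lambda$ may have poles, the deformed power sums need not generate $\Lambda_{n,m}$, and the zeros of \eqref{Hal} do not detect the radical. For instance, if $n=m=1$ and $\theta=-1$, then the norm of $SP_{(2)}$ has a pole and that of $SP_{(1,1)}$ has a zero, yet the form is nondegenerate.

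In this paper, we establish orthogonality relations near every $\theta_0\neq0$. We show that the $SP_\lambda$ whose eigenvalues collide at $\theta_0$ can be combined into a basis $F_\lambda$ that is regular at $\theta_0$ and satisfies
$$
(F_\lambda,F_\mu)=\delta_{\lambda\mu}(\theta-\theta_0)^{o(\lambda)}.
$$
The main point is the computation of the exponents. For partitions $\alpha\vdash n$ and $\beta\vdash m$, put
\begin{align}
\label{eab}
e_{\alpha\beta}&=\theta\Big(\kappa_\alpha-\tbinom n2\Big)+\theta^{-1}\Big(\kappa_\beta-\tbinom m2\Big),\\
\label{hab}
h_{\alpha\beta}(t)&=\sum_{\gamma\vdash n+m}c^\gamma_{\alpha\beta}\,t^{nm+\kappa_\alpha+\kappa_\beta-\kappa_\gamma}s_\gamma(1,t,t^2,\ldots),
\end{align}
where $\kappa_\alpha$ is the sum of the contents of $\alpha$ and the $c^\gamma_{\alpha\beta}$ are Littlewood--Richardson coefficients. Let $\chi_\theta$ be the linear map with
\begin{equation}
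\label{chi}
\chi_\theta(s_\alpha\otimes s_\beta)=t^{e_{\alpha\beta}}h_{\alpha\beta}(t),
\end{equation}
and let $\nu_b(\alpha)=\lfloor|\alpha|/b\rfloor-\sum_i\lfloor\alpha_i/b\rfloor$. For $\theta_0=-a/b$, with $a,b$ coprime positive integers, we prove in Thm.~\ref{Thm:Orth} that
\begin{equation}
\label{main}
\sum_{\lambda\in H_{n,m}}v^{o(\lambda)}t^{|\lambda|}=\sum_{\alpha\vdash n,\ \beta\vdash m}v^{\nu_b(\alpha)+\nu_a(\beta)}\chi_{\theta_0}(m_\alpha\otimes m_\beta).
\end{equation}
Together with \eqref{Hal}, this gives all elementary divisors of the Gram matrix in each degree. As consequences, we find the radical, the rank and the exact set of $\theta$ at which the form degenerates. In addition, we extend the isometric Lassalle--Nekrasov correspondence to all $\theta\neq0$. This includes $\theta>0$, where no product of lines can serve as a contour that avoids the singularities and makes the Gaussian decay.

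When $m=0$, we are dealing with the polynomial representation of a rational Cherednik algebra, and we claim no novelty in that case. Its submodules were found by Etingof and Stoica \cite{ES09}, and the character of its simple quotient by Etingof, Gorsky and Losev \cite{EGL15}. To treat its Jantzen filtration, we adapt Etingof's method \cite{Eti12}, based on the Macdonald--Mehta distribution, and the completions of Bezrukavnikov and Etingof \cite{BE09}.

The passage to the deformed case rests on a functor that applies the deformed operator repeatedly to multiples of $\prod(x_i-y_j)^2$. This construction is modelled on the shift operators and ideals of Berest and Chalykh \cite{BC20}. Our main step is to prove that it is exact on subquotients of standard modules, even when these are reducible. We do so by combining polynomial approximation on a contour with the maximum principle in $\theta$.

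The paper is arranged as follows. Section \ref{Sec:Prel} collects the results that we quote. In Section \ref{Sec:Form}, we extend the bilinear form to all $\theta\neq0$, and in Section \ref{Sec:Std}, we prove the exactness result and compute the relevant Hilbert series. The orthogonality relations are derived in Section \ref{Sec:Orth}, the Lassalle--Nekrasov correspondence is treated in Section \ref{Sec:LN}, and Section \ref{Sec:Out} records what remains open.

\subsection*{Notation}
Throughout, $\theta\in\C\setminus\{0\}$, $\K=\C[\theta,\theta^{-1}]$ and $\ii=\sqrt{-1}$. As in \cite{Mac95}, $m_\alpha$ and $s_\alpha$ are the monomial and Schur symmetric functions, and $a(s)$ and $l(s)$ are arm and leg lengths. The content of the box $(i,j)$ is $j-i$. A superscript $d$ indicates the homogeneous component of polynomial degree $d$.

\section{Preliminaries}
\label{Sec:Prel}

\subsection{Deformed Calogero--Moser--Sutherland operators}
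We put $N=n+m$, $z=(x,y)$, $\partial_i=\partial/\partial z_i$ and
$$
W=S_n\times S_m,\quad P=\C[z],\quad A=P^W,\quad R=\prod_{i=1}^n\prod_{j=1}^m(x_i-y_j).
$$
Let $\omega_i=1$ for $i\leq n$ and $\omega_i=-1/\theta$ for $i>n$. We write $i\sim j$ if $i\neq j$ and the two indices are both $\leq n$ or both $>n$. The algebra $\Lambda_{n,m}$ consists of all $f\in A$ such that
\begin{equation}
\label{qInv}
(\partial_i+\theta\partial_j)f=0\ \text{ on }\ z_i=z_j\quad(i\leq n<j).
\end{equation}
It contains $R^2A$ and the deformed power sums $p_r=\sum_i\omega_iz_i^r$. The deformed rational operator is
\begin{equation}
\label{L}
L=\sum_i\omega_i^{-1}\partial_i^2+2\theta\sum_{i<j}\frac{\omega_j\partial_i-\omega_i\partial_j}{z_i-z_j}.
\end{equation}
With $E=\sum_iz_i\partial_i$, we have
\begin{equation}
\label{rho}
L-E=\rho^{-1}\sum_i\omega_i^{-1}\partial_i\circ\rho\,\partial_i,\qquad \rho=e^{-p_2/2}\prod_{i<j}(z_j-z_i)^{2\theta\omega_i\omega_j}.
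\end{equation}
We use the abbreviation $\hat f=e^{-L/2}f$. If $Ef=df$, then $(E-L)\hat f=d\hat f$. For $\Re\theta<0$, we set
$$
\langle f\rangle=\int_\Gamma f\rho\,dz,\qquad\Gamma=\R^N+\ii\zeta,
$$
where $\zeta_1<\cdots<\zeta_N$ and the powers take their principal values.

We quote two sets of results.

(A) \cite{SV04,SV05,SV15}. Let $\theta$ not be a negative rational number. Then the $p_r$ generate $\Lambda_{n,m}$. The $SP_\lambda$ with $\lambda\in H_{n,m}$ are regular and form a basis of joint eigenfunctions of the operators $\mathcal{L}^{(r)}$, $r\geq1$, where $\mathcal{L}^{(1)}=E$. The operator $L$ preserves $\Lambda_{n,m}$, and its action on polynomials in the $p_r$ depends on $n,m$ only through $n-m/\theta$.

(B) \cite[Sections 3--6]{Hal24}. Let $\theta\notin\Q$. There is an algebra homomorphism $p\mapsto L_p$ from $\Lambda_{n,m}$ to differential operators preserving $\Lambda_{n,m}$, such that $L_{p_2}=L$ and, for homogeneous $p$, the principal symbol of $L_p$ is $p(\omega_1^{-1}\partial_1,\ldots,\omega_N^{-1}\partial_N)$. The form $(p,q)=(L_pq)(0)$ is symmetric and nondegenerate, $L_p$ is the adjoint of multiplication by $p$, and \eqref{Hal} holds. If also $\Re\theta<0$, then $\langle1\rangle\neq0$ and $\langle\hat p\hat q\rangle=\langle1\rangle(p,q)$.

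\subsection{Rational Cherednik algebras}
For $i\sim j$, let $\sigma_{ij}\in W$ be the transposition and put $k_{ij}=\theta\omega_i\omega_j$, which equals $\theta$ or $1/\theta$. Let $\tau=\tau_{\alpha\beta}$ be the irreducible representation of $W$ labelled by $\alpha\vdash n$ and $\beta\vdash m$. The standard module $M(\tau)=P\otimes\tau$ carries an action of the rational Cherednik algebra, generated by $P$, $W$ and the Dunkl operators
$$
D_i=\partial_i+\sum_{j\sim i}k_{ij}\frac{1-\sigma_{ij}}{z_i-z_j}\otimes\sigma_{ij}.
$$
For trivial $\tau$ we obtain $P$ itself. We put $L^0=\sum_i\omega_i^{-1}D_i^2$. The Euler element $\sum_iz_iD_i+\sum_{i<j,\,i\sim j}k_{ij}(\sigma_{ij}-1)$ acts on $M(\tau)$ as $E+e_\tau$, with $e_\tau=e_{\alpha\beta}$ given by \eqref{eab}. All subquotients are graded by its eigenvalues, and $\ch$ denotes Hilbert series in $t$ for this grading.

We recall from \cite{BEG03,GGOR03} that standard modules have finite length, that each simple object of category $\mathcal{O}$ is the quotient of some $M(\tau)$, and that the classes $[M(\tau)]$ form a basis of the Grothendieck group. The class of the simple quotient of $M(\tau)$ involves only those $[M(\tau')]$ with $e_{\tau'}-e_\tau\in\mathbb{Z}_{\geq0}$. We identify $[M(\tau_{\alpha\beta})]$ with $\tau_{\alpha\beta}$ and with $s_\alpha\otimes s_\beta$.

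\subsection{The Macdonald--Mehta distribution}
On $\R^l$, consider the boundary value
$$
\mu^{(l)}_k=\sum_{\sigma\in S_l}\sigma\prod_{i<j}(u_j-u_i+\ii0)^{2k}.
$$
It is a tempered distribution that is entire in $k$, homogeneous, and invariant under translation along the diagonal. For $\Re k>0$, summation over chambers gives
\begin{equation}
\label{mu}
\mu^{(l)}_k=[l]!\prod_{i<j}|u_j-u_i|^{2k},\qquad[l]!=\prod_{j=1}^l\frac{1-e^{2\pi\ii kj}}{1-e^{2\pi\ii k}}.
\end{equation}
Mehta's integral and the reflection formula for the gamma function therefore yield
\begin{equation}
\label{Mehta}
\mu^{(l)}_k\big(e^{-u^2/2}\big)=l!\,(2\pi)^{l/2}e^{\pi\ii k\binom l2}\prod_{j=1}^l\frac{\Gamma(1-k)}{\Gamma(1-jk)};
\end{equation}
cf.~\cite{FHV13}. This is nonzero unless $k$ is real and positive. By homogeneity, the same is true with $e^{-cu^2/2}$, $\Re c>0$, in place of $e^{-u^2/2}$.

For $\Re\theta<0$, let $\mu_\theta=\mu^{(n)}_\theta\otimes\mu^{(m)}_{1/\theta}$. Since $R^2\rho$ is regular across $x_i=y_j$, we have
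\begin{equation}
\label{R2}
|W|\,\langle R^2f\rangle=\mu_\theta\big(fe^{-p_2/2}\big)\quad(f\in A).
\end{equation}
In particular, $\langle R^2\rangle\neq0$.

\section{The bilinear form}
\label{Sec:Form}
We first show that $\Lambda_{n,m}$ does not jump in size at any value of $\theta$.

\begin{proposition}
\label{Prop:Flat}
For all $\theta$ and $d$, the dimension of $\Lambda_{n,m}^d$ is the number of partitions of $d$ in $H_{n,m}$.
\end{proposition}

\begin{proof}
Identify the monomial $X_{a_1}\cdots X_{a_n}Y_{b_1}\cdots Y_{b_m}$ in $\C[X_0,\ldots,X_d,Y_0,\ldots,Y_d]$ with the functional on $A$ that extracts the coefficient of $x^ay^b$. By \eqref{qInv}, the dual of $\Lambda^d_{n,m}$ is a homogeneous component of the quotient of this ring by
$$
q_s=\sum_{i+j=s}(i+\theta j)X_iY_j\quad(s=1,\ldots,d).
$$
Namely, it is the component of degree $n$ in $X$, degree $m$ in $Y$ and total index $d$. If the $q_s$ form a regular sequence, then the trigraded Hilbert series of the quotient is independent of $\theta$, and the claim follows from (A). So it suffices to prove that their common zero set has dimension at most $d+2$.

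Consider the stratum on which $X_i$ and $Y_j$ are the first nonzero coordinates, where the index $d+1$ means that all coordinates vanish. It has dimension $2d+2-i-j$, which is small enough if $i+j>d$. Let $i+j\leq d$. The stratum contains no common zero unless $i+\theta j=0$. In that case, for $i+j<s\leq d$, we have
$$
q_s=(s-i-j)X_{s-j}Y_j+(\text{terms involving }X_a\text{ with }a<s-j).
$$
These equations determine $X_{i+1},\ldots,X_{d-j}$ from the other coordinates, which leaves dimension $d+2$.
\end{proof}

The solutions of \eqref{qInv} in $\K\otimes A^d$ form a free direct summand, being the kernel of a matrix over a principal ideal domain. By Prop.~\ref{Prop:Flat}, a $\K$-basis of this module specialises to a basis of $\Lambda_{n,m}^d$ at every $\theta$. Hence any identity on $\Lambda_{n,m}$ that is polynomial in $\theta^{\pm1}$ holds for all $\theta$ once it holds for infinitely many. We call this argument \emph{specialisation}. It shows, in particular, that $L$ and the $\mathcal{L}^{(r)}$ always preserve $\Lambda_{n,m}$.

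\begin{definition}
For any $\theta\neq0$ and $p\in\Lambda_{n,m}^d$, we set $L_p=(\operatorname{ad}L)^d(p)/(2^dd!)$. We extend this linearly in $p$ and define $(p,q)=(L_pq)(0)$.
\end{definition}

This formula for $L_p$ is due to Berest \cite{Ber98}. For $\theta\notin\Q$ it agrees with (B). Indeed, commuting the operator $L_p$ of (B) $d$ times with $p_2$ gives $2^dd!\,p$, as its principal symbol shows, and it remains to take adjoints.

\begin{proposition}
\label{Prop:Form}
For every $\theta\neq0$, the form $(\cdot,\cdot)$ is symmetric, $L_p$ is the adjoint of $p$, and the $\mathcal{L}^{(r)}$ commute and are self-adjoint. Moreover, if a linear functional $I$ on $\Lambda_{n,m}$ vanishes on $(E-L)\Lambda_{n,m}$, then
\begin{equation}
\label{I}
I(\hat p\hat q)=I(1)(p,q)\quad(p,q\in\Lambda_{n,m}),
\end{equation}
and $I(1)\neq0$ unless $I=0$.
\end{proposition}

\begin{proof}
The first assertions follow from (A) and (B) by specialisation. The functional $I$ vanishes on $\hat f$ whenever $f$ is homogeneous of positive degree, so $I(f)=I(1)(e^{L/2}f)(0)$. By \eqref{rho}, this applies to $\langle\cdot\rangle$. Thus (B) gives $(p,q)=(e^{L/2}(\hat p\hat q))(0)$ for infinitely many $\theta$, and hence for all $\theta$.
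\end{proof}

In view of \eqref{R2}, we now have
\begin{equation}
\label{intRep}
\langle\hat p\hat q\rangle=\langle1\rangle(p,q),\qquad\langle1\rangle\neq0,
\end{equation}
in the whole half-plane $\Re\theta<0$.

\section{Quasi-invariants in standard modules}
\label{Sec:Std}

\subsection{Definitions}
Let $X$ be a subquotient of a standard module.

\begin{lemma}
\label{Lemma:Tors}
Multiplication by $R$ is injective on $X$.
\end{lemma}

\begin{proof}
The element $T=D_1+\cdots+D_n$ acts on $M(\tau)$ as $\partial_1+\cdots+\partial_n$. It is locally nilpotent, and $(\operatorname{ad}T)^{nm}R=(nm)!$. If $T^kf\neq0=T^{k+1}f$, then $T^{k+nm}(Rf)$ is a nonzero multiple of $T^kf$.
\end{proof}

Since $[D_i,R]=\partial_iR$, the action of the Cherednik algebra extends to $X[R^{-1}]$. On $X^W[R^{-1}]$ we define
\begin{equation}
\label{LX}
L=L^0-R^{-1}\big([L^0,R]-L^0(R)\big),
\end{equation}
where $L^0(R)$ is a polynomial acting by multiplication. For $X=P$ this is \eqref{L}. We put
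$$
\mathcal{F}(X)=\sum_{k\geq0}L^kR^2X^W\subset X^W[R^{-1}].
$$
This graded space is functorial in $X$, and $\mathcal{F}$ preserves surjections.

On $M(\tau)$, these operators can be realised as scalar differential operators. The Knizhnik--Zamolodchikov connection
$$
\nabla_i=\partial_i+\sum_{j\sim i}k_{ij}\frac{1\otimes(\sigma_{ij}-1)}{z_i-z_j}
$$
is flat and $W$-equivariant. Locally, away from its poles, there is thus an invertible holomorphic matrix $\Psi$ with $\partial_i\circ\Psi=\Psi\circ\nabla_i$. It is homogeneous of degree $e_\tau$. For invariant $f$, we have $D_if=\nabla_if$ and
$$
D_i^2f=\nabla_i^2f+\sum_{j\sim i}k_{ij}\frac{\nabla_if-\nabla_jf}{z_i-z_j}.
$$
Consequently,
\begin{equation}
\label{scalar}
\Psi D_if=\partial_i(\Psi f),\qquad\Psi Lf=L(\Psi f),
\end{equation}
where in the last expression \eqref{L} acts componentwise.

Consider the $\K$-module of all $f\in\K\otimes(P\otimes\tau)^W$ such that $(D_i+\theta D_j)f$ vanishes on $z_i=z_j$ whenever $i\leq n<j$. In each degree it is a free direct summand. We let $Q(\tau)\subset M(\tau)^W$ be its specialisation at a given $\theta$. By construction, $\dim Q(\tau)^d$ is independent of $\theta$, and $Q(\tau)$ contains $R^2M(\tau)^W$ and is stable under the $p_r$. For trivial $\tau$, Prop.~\ref{Prop:Flat} gives $Q(\tau)=\Lambda_{n,m}$.

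\begin{lemma}
The operator $L$ preserves $Q(\tau)$.
\end{lemma}

\begin{proof}
We may assume $\theta\neq1$. By \eqref{scalar}, we need the following local statement: near a generic point of $u:=z_i-z_j=0$, where $i\leq n<j$, the operator \eqref{L} preserves the holomorphic functions $g$ with $\partial g=0$ on $u=0$, where $\partial=\partial_i+\theta\partial_j$.

Replace $z_i,z_j$ by the coordinates $u$ and $z_i-z_j/\theta$. Then $\partial=(1-\theta)\partial_u$ and
$$
L=(1-\theta)(\partial_u^2-2u^{-1}\partial_u)+L'+V,
$$
where $L'$ has constant coefficients and does not involve $\partial_u$, and the vector field $V$ collects the remaining first order terms. The first operator sends $u^k$ to $(1-\theta)k(k-3)u^{k-2}$. It therefore preserves our condition, as does $L'$. On $u=0$, one computes
$$
Vu=0,\qquad[\partial,V]=-2\theta\sum_{k\neq i,j}\frac{\omega_k}{(z_i-z_k)^2}\,\partial,
$$
so $V$ preserves the condition too.
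\end{proof}

\subsection{An approximation of the identity}
For $\phi\in A$, let $\Theta_\phi$ be the endomorphism of $Q(\tau)^d$ that sends $f$ to the component of degree $d$ of $e^{L/2}(R^2\phi\hat f)$.

\begin{proposition}
\label{Prop:Theta}
Let $\Re\theta_0<0$. For each $\tau$ and $d$, there is $\phi\in A$ such that $\Theta_\phi$ is invertible at $\theta=\theta_0$.
\end{proposition}

\begin{proof}
Fix a real orthogonal model of $\tau$. On the tube $\Im z_1<\cdots<\Im z_N$, normalise $\Psi$ by $\Psi(\ii\zeta)=1$. Then $\Psi$ is entire in the two couplings $\theta$ and $1/\theta$, regarded as independent variables. By Gr\"onwall's inequality, $\|\Psi\|\leq Ce^{C|z|}$, locally uniformly in $\Im z$ and the couplings. For $\Re\theta<0$, we can therefore define
$$
B(f,g)=\int_\Gamma(\Psi f)^{T}(\Psi g)\,\rho\,dz\quad(f,g\in M(\tau)^W).
$$
By \eqref{rho} and \eqref{scalar}, the operator $E-L$ on $Q(\tau)$ is symmetric with respect to $B$. So $B(\hat f,\hat g)=0$ if $f,g\in Q(\tau)$ are homogeneous of different degrees.

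\emph{Step 1: apart from a discrete set of $\theta$, the form $B(\hat f,\hat g)$ is nondegenerate on $Q(\tau)^d$.} Let $U\subset M(\tau)^W$ consist of the elements of degree at most $d$ in $x$ and at most $d$ in $y$. The form $B(f,R^2g)$ on $U$ is the tensor product of a form in $x$ and a form in $y$. By homogeneity, replacing the Gaussian $e^{y^2/2\theta}$ by $e^{-y^2/2}$ only multiplies the rows and columns of the second Gram matrix by nonzero scalars. After this replacement, each of the two Gram determinants is an entire function of its coupling. It is nonzero at coupling $0$, where $\Psi=1$ and the form is an ordinary Gaussian inner product. Hence $B(f,R^2g)$ is nondegenerate on $U$ outside a discrete set of $\theta$.

Suppose that $f\in Q(\tau)^d$ lies in the radical. Then $\hat f$ is $B$-orthogonal to all of $Q(\tau)$, and in particular to $R^2U$. Since $\hat f\in U$, we get $f=0$ for all such $\theta$.

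\emph{Step 2: for each $c>0$, the integral $\int_\Gamma|R^2\phi-1|e^{-c|z|^2}|dz|$ can be made arbitrarily small by a choice of $\phi\in A$.} On $\Gamma$, the numbers $\Im(y_j-x_i)$ are positive constants. Therefore the functions
$$
\Phi_S=\prod_{i,j}\left(-\int_0^Sse^{\ii s(y_j-x_i)}ds\right)
$$
converge to $R^{-2}$ uniformly on $\Gamma$ as $S\to\infty$. Each $\Phi_S$ is a $W$-invariant entire function. Its Taylor polynomials belong to $A$ and obey a common bound $C_Se^{C_S|z|}$. The claim follows by dominated convergence.

\emph{Step 3.} Choose a small circle around $\theta_0$ that lies in the left half-plane and avoids the discrete set of Step 1. For $f,g\in Q(\tau)^d$, orthogonality of different degrees gives
$$
B\big(\widehat{\Theta_\phi f},\hat g\big)-B(\hat f,\hat g)=B\big((R^2\phi-1)\hat f,\hat g\big).
$$
Let $f,g$ run through a $\K$-basis. On the circle, the Gram matrix $B(\hat f,\hat g)$ has a bounded inverse and its integrands are bounded by $Ce^{-c|z|^2}$. By Step 2, we can choose $\phi$, independent of $\theta$, such that the matrix of $\Theta_\phi-1$ has norm at most $1/2$ on the circle. The entries of this matrix belong to $\K$. By the maximum principle, the same bound holds at $\theta_0$.
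\end{proof}

\begin{corollary}
\label{Cor:Exact}
Let $\Re\theta<0$. For submodules $X'\subset X\subset M(\tau)$, we have
$$
\mathcal{F}(X)=Q(\tau)\cap X,\qquad\mathcal{F}(X/X')\cong\mathcal{F}(X)/\mathcal{F}(X').
$$
\end{corollary}

\begin{proof}
Lemma \ref{Lemma:Tors}, applied to $M(\tau)/X$, shows that $Q(\tau)\cap X=Q(\tau)\cap X[R^{-1}]$. This space is thus $L$-stable. It contains $R^2X^W$, and hence $\mathcal{F}(X)$. Conversely, the operator $\Theta_\phi$ of Prop.~\ref{Prop:Theta} maps $(Q(\tau)\cap X)^d$ injectively into $\mathcal{F}(X)^d$. This proves the first equality. The kernel of the surjection $\mathcal{F}(X)\to\mathcal{F}(X/X')$ is then $Q(\tau)\cap X'[R^{-1}]=\mathcal{F}(X')$.
\end{proof}

\subsection{Hilbert series}
Since the dimensions of the $Q(\tau)^d$ do not depend on $\theta$, we may compute them at $\theta=-1$. There, \eqref{L} is the undeformed operator for $S_N$.

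Let $\mathcal{Q}_l$ be the algebra of polynomials in $l$ variables such that $(\partial_i-\partial_j)f=0$ on each hyperplane $z_i=z_j$. We use the following results of Berest, Etingof and Ginzburg \cite[Sections 3, 4 and Prop.~6.6]{BEG03}. At $\theta=-1$, the spherical Cherednik algebra of $S_l$ is simple. It is generated by the symmetric polynomials and the Calogero--Moser operator, and it acts on $\mathcal{Q}_l$ by invariant differential operators. As a module over this algebra and $S_l$,
\begin{equation}
\label{BEG}
\mathcal{Q}_l\cong\bigoplus_{\gamma\vdash l}\tau_\gamma\otimes M(\tau_\gamma)^{S_l}.
\end{equation}
For a general Coxeter group the labels in \eqref{BEG} are permuted, but for symmetric groups they are not; see \cite{FeV03}.

\begin{proposition}
\label{Prop:Char}
Let $\Re\theta<0$. For each submodule $X\subset M(\tau)$, we have
$$
\ch\big(Q(\tau)\cap X\big)=\chi_\theta([X]),
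$$
with $\chi_\theta$ given by \eqref{chi}.
\end{proposition}

\begin{proof}
Define a linear map on the Grothendieck group by sending the class of a simple module $S$ to $\ch\mathcal{F}(S)$. By Cor.~\ref{Cor:Exact}, it sends $[X]$ to $\ch(Q(\tau)\cap X)$. To identify it with $\chi_\theta$, we must show that
\begin{equation}
\label{hQ}
\sum_d t^d\dim Q(\tau_{\alpha\beta})^d=h_{\alpha\beta}(t).
\end{equation}

Take $\theta=-1$. Put $Y=\mathcal{Q}_n\otimes\mathcal{Q}_m$ and $Y'=\sum_kL^kR^2Y$. As $R^2Y\subset\mathcal{Q}_N$, we have $Y'\subset\mathcal{Q}_N$. Formula \eqref{LX} involves only $L^0$ and elements of $A$. So \eqref{BEG} and Cor.~\ref{Cor:Exact} give an isomorphism
$$
Y'\cong\bigoplus_\tau\tau\otimes Q(\tau),
$$
compatible with $W$, the grading, $L$ and the $p_r$. Thus $\mathcal{Q}_N/Y'$ is a module over the spherical algebra of $S_N$. It is annihilated by $\prod_{i<j}(z_i-z_j)^2$, since every multiple of this polynomial lies in $R^2Y$. The algebra is simple, so $Y'=\mathcal{Q}_N$.

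Now compare the multiplicities of $\tau_{\alpha\beta}$, using \eqref{BEG} with $l=N$. This gives
$$
t^{\binom n2-\kappa_\alpha+\binom m2-\kappa_\beta}\sum_dt^d\dim Q(\tau_{\alpha\beta})^d=\sum_\gamma c^\gamma_{\alpha\beta}\,t^{\binom N2-\kappa_\gamma}s_\gamma(1,t,t^2,\ldots),
$$
which is \eqref{hQ}.
\end{proof}

\section{Orthogonality relations}
\label{Sec:Orth}
Fix $\theta_0\neq0$ and put $\epsilon=\theta-\theta_0$. Let $\OO$ be the ring of germs of holomorphic functions at $\theta_0$, and let $\bL$ be the module of solutions of \eqref{qInv} in $\OO\otimes A$. We set
$$
\bL_i=\{f\in\bL\mid(f,g)\in\epsilon^i\OO\ \text{for all }g\in\bL\}.
$$
The specialisations $J^i\Lambda$ of the $\bL_i$ at $\theta_0$ form the Jantzen filtration of $\Lambda_{n,m}$, and $J^1\Lambda$ is the radical of the form.

In the next three results, we assume that $\theta_0=-a/b$ with $a,b$ coprime positive integers. We say that a point has type $(\alpha,\beta)$ if its $x$-coordinates coincide in groups of sizes $\alpha_1,\alpha_2,\ldots$ and its $y$-coordinates in groups of sizes $\beta_1,\beta_2,\ldots$.

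\begin{lemma}
\label{Lemma:Class}
Let $I\subset P$ be a submodule and $z^0$ a point of type $(\alpha,\beta)$. The coefficient of $m_\alpha\otimes m_\beta$ in $[P/I]$ is $1$ if $z^0$ is a zero of $I$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $W'$ be the stabiliser of $z^0$. The coefficient in question is the multiplicity of the trivial representation in the restriction of $[P/I]$ to $W'$. For any $X$ in category $\mathcal{O}$, we have $[X]=\sum_j(-1)^j\operatorname{Tor}^P_j(X,\C_0)$, since both sides are additive and agree on standard modules. A finite $W$-equivariant graded free resolution of $P/I$ then shows that
$$
[P/I]\big|_{W'}=\sum_j(-1)^j\operatorname{Tor}^P_j(P/I,\C_{z^0}).
$$
This vanishes if $z^0$ is not a zero of $I$.

Otherwise, the completion of $I$ at $z^0$ is a proper $W'$-stable ideal. It is stable under the Dunkl operators of $W'$, because these differ from the $D_i$ by terms $k_{ij}(z_i-z_j)^{-1}(1-\sigma_{ij})$ whose denominators are units at $z^0$. Translate $z^0$ to the origin. The ideal is then stable under the Euler operator, so it is the completion of a proper graded submodule $I'$ of the polynomial representation for $W'$. We obtain $[P/I]|_{W'}=[P]-[I']$, computed in category $\mathcal{O}$ for $W'$. As $I'$ lives in positive degrees, $[I']$ involves only standard modules with $e_\tau>0$. In particular, it does not involve the trivial representation.
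\end{proof}

Let $\mathbf{P}_i$ consist of all $f\in\OO\otimes P$ such that $f\mu_\theta=O(\epsilon^i)$ as a tempered distribution, and let $J^i\subset P$ be its specialisation at $\theta_0$. The Dunkl operators are skew-symmetric with respect to $\mu_\theta$. This is known for positive couplings \cite{Dun92} and follows in general by analytic continuation in each coupling. Hence $J^i$ is a submodule of $P$.

\begin{proposition}
\label{Prop:JP}
We have $[J^i]=\sum m_\alpha\otimes m_\beta$, where the sum runs over all $\alpha\vdash n$ and $\beta\vdash m$ with $\nu_b(\alpha)+\nu_a(\beta)\geq i$.
\end{proposition}

\begin{proof}
For a real point $z^0$ of type $(\alpha,\beta)$, put $\nu(z^0)=\nu_b(\alpha)+\nu_a(\beta)$. By \eqref{mu} and analytic continuation, near the $x$-part of $z^0$ we have
$$
\mu^{(n)}_k=\frac{[n]!}{\prod_j[\alpha_j]!}\,g_k\bigotimes_j\mu^{(\alpha_j)}_k,
$$
where $g_k$ is a nowhere vanishing smooth function. The scalar factor vanishes to order exactly $\nu_b(\alpha)$ at $k=-a/b$. By \eqref{Mehta}, each $\mu_k^{(\alpha_j)}$ is nonzero at this $k$. Its support is a nonempty closed cone that is invariant under diagonal translations, and so contains the diagonal. The same applies to $y$, with $k=-b/a$. Hence $\mu_\theta$ vanishes to order exactly $\nu(z^0)$ on all small neighbourhoods of $z^0$.

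If some $f\in\mathbf{P}_i$ is nonzero at $z=z^0$, $\theta=\theta_0$, it follows that $\nu(z^0)\geq i$. Conversely, let $\nu(z^0)\geq i$. The first $i$ Taylor coefficients of $\mu_\theta$ in $\epsilon$ are distributions of finite order supported on $\{\nu<i\}$. This set is a finite union of linear subspaces, because merging two groups cannot increase $\nu$. Take a polynomial that vanishes on it but not at $z^0$. A sufficiently high power of this polynomial annihilates these distributions \cite[Thm.~2.3.3]{Hor90}, and so belongs to $\mathbf{P}_i$.

Thus $z^0$ is a zero of $J^i$ if and only if $\nu(z^0)<i$. Now apply Lemma \ref{Lemma:Class} and use $[P]=\sum_{\alpha,\beta}m_\alpha\otimes m_\beta$.
\end{proof}

\begin{proposition}
\label{Prop:JL}
We have $J^i\Lambda=\Lambda_{n,m}\cap J^i$.
\end{proposition}

\begin{proof}
The module $\bL_i$ is stable under $L$, since $L$ is adjoint to $p_2$. By \eqref{intRep}, it therefore consists of all $f\in\bL$ such that $\langle fg\rangle=O(\epsilon^i)$ for all $g\in\bL$. On the other hand, the Hermite functions span a dense subspace of Schwartz space. So, by \eqref{R2}, an invariant $f$ lies in $\mathbf{P}_i$ if and only if $\langle R^2fg\rangle=O(\epsilon^i)$ for all $g\in A$. Since $R^2A\subset\bL\subset\OO\otimes A$, we obtain
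$$
R^2\mathbf{P}_i^W\subset\bL_i\subset\mathbf{P}_i.
$$
Specialising, and using $L$-stability once more, we find $\mathcal{F}(J^i)\subset J^i\Lambda\subset\Lambda_{n,m}\cap J^i$. The outer terms are equal by Cor.~\ref{Cor:Exact}.
\end{proof}

We return to an arbitrary $\theta_0\neq0$. The eigenvalue of $\mathcal{L}^{(r)}$ on $SP_\lambda$ is rational in $\theta$ and integral over $\K$, so it belongs to $\K$. We write $\lambda\equiv\mu$ if $SP_\lambda$ and $SP_\mu$ have the same eigenvalues at $\theta_0$ for all $r$.

\begin{theorem}
\label{Thm:Orth}
For every $\theta_0\neq0$, there are polynomials $F_\lambda\in\bL^{|\lambda|}$ and integers $o(\lambda)\geq0$, indexed by $\lambda\in H_{n,m}$, with the following properties.
\begin{enumerate}
\item Each $F_\lambda$ is a linear combination, with meromorphic coefficients, of the $SP_\mu$ with $\mu\equiv\lambda$. At $\theta=\theta_0$, the $F_\lambda$ form a basis of $\Lambda_{n,m}$, and those in one equivalence class span a joint generalised eigenspace of the $\mathcal{L}^{(r)}$.
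\item $(F_\lambda,F_\mu)=\delta_{\lambda\mu}(\theta-\theta_0)^{o(\lambda)}$.
\item If $\theta_0=-a/b$, with $a,b$ coprime positive integers, then
$$
\sum_{\lambda\in H_{n,m}}v^{o(\lambda)}t^{|\lambda|}=\sum_{\alpha\vdash n,\ \beta\vdash m}v^{\nu_b(\alpha)+\nu_a(\beta)}\chi_{\theta_0}(m_\alpha\otimes m_\beta).
$$
For all other $\theta_0$, one can take $F_\lambda$ proportional to $SP_\lambda$, and $o(\lambda)$ is the order of vanishing of the norm in \eqref{Hal}.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\theta_0$ is not a negative rational number, everything follows from (A) and \eqref{Hal}, since units in $\OO$ have square roots.

In the remaining case, fix $d$ and choose a linear combination of the $\mathcal{L}^{(r)}$ whose eigenvalues at $\theta_0$ separate the classes of weight $d$. Its Riesz projections are holomorphic at $\theta_0$. They split $\bL^d$ into free summands, one for each class. For generic $\theta$, a summand is spanned by the $SP_\mu$ in its class. At $\theta_0$, it specialises to the corresponding generalised eigenspace. By \eqref{Hal}, the summands are mutually orthogonal and have nonzero Gram determinants.

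In each summand, polarisation provides a vector whose norm has the least order of vanishing among all values of the form. Such a vector splits off orthogonally over $\OO$. Repeating this and rescaling by units, we obtain (1) and (2).

The $F_\lambda$ with $o(\lambda)\geq i$ specialise to a basis of $J^i\Lambda$. By Props.~\ref{Prop:JL} and \ref{Prop:Char},
$$
\sum_{o(\lambda)\geq i}t^{|\lambda|}=\ch\big(\Lambda_{n,m}\cap J^i\big)=\chi_{\theta_0}([J^i]).
$$
Prop.~\ref{Prop:JP} now gives (3).
\end{proof}

\begin{corollary}
\label{Cor:Rad}
The form $(\cdot,\cdot)$ on $\Lambda_{n,m}$ is degenerate precisely when, for some coprime positive integers $a,b$, one of the following holds:
\begin{enumerate}
\item $\theta=a/b$ with $b\leq n$ and $a\leq m$;
\item $\theta=-a/b$ with $2\leq b\leq n$ or $2\leq a\leq m$.
\end{enumerate}
In case (1), the radical is spanned by the $SP_\lambda$ with $\lambda\notin H_{n-kb,m-ka}$, where $k=\min(\lfloor n/b\rfloor,\lfloor m/a\rfloor)$. In case (2), it is the intersection of $\Lambda_{n,m}$ with the largest proper submodule of $P$, and the generating function of the ranks is \eqref{main} at $v=0$.
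\end{corollary}

\begin{proof}
If $\theta$ is not a negative rational number, we read off the zeros of \eqref{Hal}. Let $\theta=-a/b$. The maximum of $\nu_b(\alpha)+\nu_a(\beta)$ is attained at $\alpha=(1^n)$, $\beta=(1^m)$, and it is positive exactly in case (2). If it is zero, all $o(\lambda)$ vanish. If it is positive, then $J^1\neq0$. The ideal $J^1$ then contains a nonzero invariant $f$, and $R^2f$ lies in the radical.

It remains to see that $J^1$ is the largest proper submodule. It is proper because $\langle R^2\rangle\neq0$. The functional $f\mapsto\langle R^2f\rangle$ vanishes on $(E-L^0)A$, so on $A$ it is a multiple of $(e^{L^0/2}f)(0)$. Hence it vanishes on the invariants of any proper submodule, which therefore lies in $J^1$.
\end{proof}

\begin{example}
Let $(n,m)=(2,1)$ and $\theta_0=-1/2$. Since $m_{(2)}=s_{(2)}-s_{(1,1)}$ and $m_{(1,1)}=s_{(1,1)}$, the series \eqref{main} equals
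$$
\frac{1+t^5}{(1-t)(1-t^2)}+v\,\frac{t^3+t^4+t^8}{(1-t)(1-t^2)(1-t^3)}.
$$
For $(n,m)=(3,2)$ and $\theta_0=-2/3$, both couplings are singular. The ranks then have the generating function
$$
\chi_{\theta_0}(m_{(3)}\otimes m_{(2)})=\frac{1+t^3+t^4+t^6+t^{11}+t^{13}+t^{14}+t^{17}}{(1-t)(1-t^2)}.
$$
\end{example}

\section{Lassalle--Nekrasov correspondence}
\label{Sec:LN}
The quantum integrals of the deformed rational harmonic system are
$$
\mathscr{L}^{(r)}=\sum_{k=0}^r\frac{(-1)^k}{2^kk!}(\operatorname{ad}L)^k\mathcal{L}^{(r)};
$$
see \cite{FHV21,Hal24}. We now construct, for each $\theta$, a chain $\Gamma_\theta$ over which $\rho$ can be integrated. There are three cases.

(a) If $\theta$ is not real and positive, we let $\Gamma_\theta=e^{\ii\varphi}\Gamma$ with $\varphi=\frac14\arg(-\theta)$. Then $\Re(e^{2\ii\varphi}\omega_i)>0$ for all $i$.

(b) Suppose that $\theta>0$ is not as in Cor.~\ref{Cor:Rad}(1). Equivalently, no nonempty sum of the $\omega_i$ vanishes. We use the vector field in the following lemma.

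\begin{lemma}
\label{Lemma:v}
There is a smooth map $w:\R^N\to\R^N$, homogeneous of degree one for $|s|\geq1$, such that
\begin{enumerate}
\item $w_i(s)=w_j(s)$ if $s_i=s_j$ and $i\sim j$;
\item $w_i(s)>w_j(s)$ if $s_i=s_j$ and $i\leq n<j$;
\item $\sum_i\omega_is_iw_i(s)<0$ for $|s|\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta=(1^n,0^m)$. For a unit vector $s$, put $c_i=\sum_{j:\,s_j=s_i}\omega_j\neq0$ and $w_i=-c_is_i+\eta\delta_i$. The sum in (3) equals $-\sum c_i^2s_i^2+O(\eta)$, with one term for each group of equal coordinates. So for small $\eta>0$, this constant vector satisfies (1)--(3) at $s$, and hence at all nearby points of the sphere. The conditions are convex in $w$, so a partition of unity yields a solution on the sphere. Extend it homogeneously. Inside the unit ball, interpolate with the constant vector $\delta$, which satisfies (1) and (2).
\end{proof}

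In this case, we let
$$
\Gamma_\theta=\big\{e^{\ii\pi/4}(s+\ii w(s))\ \big|\ s_1\leq\cdots\leq s_n,\ s_{n+1}\leq\cdots\leq s_N\big\}.
$$

(c) If $\theta$ is as in Cor.~\ref{Cor:Rad}(1), we set $kb$ of the variables $x$ and $ka$ of the variables $y$ equal to zero. In the remaining $(n-kb,m-ka)$ variables, we are in case (b), and we use the corresponding chain and weight.

\begin{theorem}
\label{Thm:LN}
For every $\theta\neq0$, the formula
$$
\{p,q\}=\int_{\Gamma_\theta}pq\,\rho\,dz\Big/\int_{\Gamma_\theta}\rho\,dz\quad(p,q\in\Lambda_{n,m})
$$
involves absolutely convergent integrals and a nonzero denominator. On $\Lambda_{n,m}$, we have
$$
e^{-L/2}\mathcal{L}^{(r)}=\mathscr{L}^{(r)}e^{-L/2},\qquad\big\{e^{-L/2}p,e^{-L/2}q\big\}=(p,q).
$$
In particular, at $\theta=\theta_0$ the polynomials $e^{-L/2}F_\lambda$ form an orthogonal basis of generalised joint eigenfunctions of the $\mathscr{L}^{(r)}$. Their norms are $1$ if $o(\lambda)=0$ and $0$ otherwise.
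\end{theorem}

\begin{proof}
The intertwining relation follows from \cite[Thm.~6.3]{Hal24} by specialisation. Put $I(f)=\int_{\Gamma_\theta}f\rho\,dz$. By Prop.~\ref{Prop:Form}, it suffices to show that $I$ converges, vanishes on $(E-L)\Lambda_{n,m}$ and is not identically zero.

In case (a), the first two properties are clear from \eqref{rho}. Moreover, $I(R^2)\neq0$ by \eqref{Mehta} and the remark following it.

In case (b), condition (2) of Lemma \ref{Lemma:v} and homogeneity keep $|R|$ bounded away from zero on $\Gamma_\theta$. Condition (3) gives
$$
\big|e^{-p_2/2}\big|=\exp\sum_i\omega_is_iw_i\leq Ce^{-c|s|^2}.
$$
For $i<j$ with $i\sim j$, the number $e^{-\ii\pi/4}(z_j-z_i)$ has positive real part in the interior of the chain, so $\rho$ has a continuous branch there. The exponents $2\theta$ and $2/\theta$ are positive, so condition (1) makes $\rho$ vanish on the boundary. Stokes' theorem and \eqref{rho} now show that $I$ vanishes on $(E-L)\Lambda_{n,m}$.

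To evaluate $I(R^2)$, deform $w$ linearly into the field with components $-\operatorname{sgn}(\omega_i)s_i$. This preserves (1) and (3), and (2) is not needed since $R^2\rho$ is regular across $x_i=y_j$. By Stokes' theorem, the integral is unchanged. On the final chain, $x$ is real and $y$ is purely imaginary, and the integrand is a nonzero constant times a positive function. Hence $I(R^2)\neq0$.

In case (c), the restriction map sends $p_r$ to $p_r$ and leaves $n-m/\theta$ unchanged. By (A), it maps $\Lambda_{n,m}$ onto $\Lambda_{n-kb,m-ka}$ and commutes with $L$ and $E$. The required properties therefore follow from case (b).
\end{proof}

\section{Outlook}
\label{Sec:Out}
Thm.~\ref{Thm:Orth} determines the exponents $o(\lambda)$ in each degree. At negative rational $\theta_0$, it does not say how they are distributed among the generalised eigenspaces of that degree, and it gives no closed formula for the $F_\lambda$. We have not solved either problem. For the first, it seems natural to refine \eqref{hQ} by the joint spectrum of the trigonometric integrals on $Q(\tau)$.

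The proof of Prop.~\ref{Prop:Theta} makes little use of the root system. It would be interesting to know whether it extends to the deformed systems of type $BC$, and whether it has an analogue for super-Macdonald polynomials.

\end{document}
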